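\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vark}{\varkappa}

\begin{document}

\title{Singular solutions to the weighted heat equation with absorption:
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liskevich, Shishkov and Sobol on
solutions to
$u_t-|x|^{-2\lambda}\nabla\cdot(|x|^{2\lambda}\nabla u)+|x|^\beta|u|^{p-1}u=0$
with an isolated singularity at $(0,0)$. This is the heat equation with
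absorption and a Hardy potential, after the ground state transform. Explicit
barriers reduce comparison to a region where $|x|^2$ is comparable with $t$.
There the equation is uniformly parabolic after scaling, and the classical
maximum principle and Harnack inequality suffice. A single touching argument
gives both the nonexistence result and the maximality of the very singular
solution.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the equation
\begin{equation}\label{eq}
\partial_tu-r^{-2\lambda}\nabla\cdot(r^{2\lambda}\nabla u)+r^\beta|u|^{p-1}u=0
\quad\text{in }\R^N\times(0,\infty),
\end{equation}
where $r=|x|$, $N\ge3$, $p>1$, $\lambda>-\frac{N-2}2$ and $\beta>-2$. We put
$d\mu=r^{2\lambda}dx$ and consider solutions which vanish initially away from
the origin:
\begin{equation}\label{null}
\lim_{t\to0}\int u(t)\theta\,d\mu=0\quad\text{for all }
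\theta\in C_c(\R^N\setminus\{0\}).
\end{equation}
Nonnegative solutions with this property are called {\it singular solutions}.
The problem comes from the equation
$w_t-\Delta w-\kappa r^{-2}w+r^\alpha|w|^{p-1}w=0$ with
$\kappa<(\frac{N-2}2)^2$. If $\lambda$ is the larger root of
$\lambda(\lambda+N-2)+\kappa=0$, the substitution $w=r^\lambda u$ turns that
equation into \eqref{eq} with $\beta=\alpha+\lambda(p-1)$.

For $\lambda=\beta=0$, Brezis and Friedman \cite{BF} showed that the
singularity is removable if $p\ge1+\frac2N$, and that {\it source solutions},
with initial data $\vark\delta_0$, exist otherwise. The {\it very singular
solution} was found by Brezis, Peletier and Terman \cite{BPT} by shooting. It
was obtained again as a limit of source solutions in \cite{KP} and
variationally in \cite{EK}. Oswald \cite{Os} proved that there are no other
positive singular solutions. Shishkov and V\'eron \cite{SV} treated
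$\lambda=0$, $\beta>-2$. The general case is the main theorem of Liskevich,
Shishkov and Sobol \cite{LSS}, which we now recall.

As in \cite{LSS}, a {\it weak solution} is a function
$u\in L^2_{loc}((0,\infty);H^1_{loc}(\R^N,\mu))$ such that $r^\beta|u|^{p+1}$
is locally $d\mu\,dt$-integrable in $\R^N\times(0,\infty)$ and
\begin{equation}\label{weak}
\int u\zeta\,d\mu\,\Big|_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int
\big(\nabla u\cdot\nabla\zeta+r^\beta|u|^{p-1}u\zeta-u\zeta_t\big)d\mu\,dt=0
\end{equation}
for all $0<t_0<t_1$ and
$\zeta\in C^1((0,\infty);C_c(\R^N))\cap L^2_{loc}((0,\infty);H^1(\R^N,\mu))$.
The notation $u(t)\mu\to\vark\delta_0$ refers to weak-$*$ convergence of Radon
measures as $t\to0$. For $\vark=\infty$ it means that \eqref{null} holds and
$\int_{r<\rho}u(t)\,d\mu\to\infty$ for all $\rho>0$. Set
\[
d=N+2\lambda>2,\qquad \sigma=\frac{2+\beta}{2(p-1)}>0,\qquad
p^*=1+\frac{2+\beta}{d},
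\]
so that $p<p^*$ if and only if $\sigma>d/2$.

\begin{theorem}\label{main}
There is a constant $c=c(N,\lambda,\beta,p)$ for which the following hold.
\begin{enumerate}
\item[(a)] Every weak solution to \eqref{eq}, \eqref{null} satisfies
$|u(x,t)|\le c(|x|^2+t)^{-\sigma}$.
\item[(b)] If $u$ is a singular solution, then $u(t)\mu\to\vark\delta_0$ for
some $\vark\in[0,\infty]$.
\item[(c)] If $p\ge p^*$, every weak solution to \eqref{eq}, \eqref{null}
vanishes.
\item[(d)] If $p<p^*$, then for each $\vark\in(0,\infty]$ there is exactly one
singular solution $u_\vark$ with $u_\vark(t)\mu\to\vark\delta_0$. For
$\vark<\infty$ it is unique among weak solutions of any sign.
\item[(e)] If $p<p^*$ and $\vark<\infty$, then
$u_\vark(\cdot,t)-\vark G(t,\cdot,0)\to0$ in $L^1(\mu)$ as $t\to0$. Here $G$
is the heat kernel of $r^{-2\lambda}\nabla\cdot r^{2\lambda}\nabla$ in
$L^2(\mu)$.
\item[(f)] If $p<p^*$, then $u_\infty(x,t)=t^{-\sigma}v(x/\sqrt t)$ with
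$v(y)\le ce^{-|y|^2/8}$.
\end{enumerate}
\end{theorem}

The proof in \cite{LSS} uses energy estimates, a mean value inequality and
heat kernel bounds for the singular weight, and a theory of semilinear
equations with measure data for Feller semigroups. It then constructs a
maximal very singular solution and studies the elliptic equation for its
profile. None of this is needed below. We work off the axis $x=0$, where the
coefficients are smooth, and the argument has three steps.

First, explicit barriers show that an inequality between a solution and a
super-solution holds everywhere as soon as it holds for small $t$ in a fixed
region $\Gamma=\{t/b\le r^2\le bt\}$. Second, $\Gamma$ is compact up to
scaling, so a touching argument shows that every positive self-similar
super-solution dominates every solution. Applied to a small Gaussian this is
(c), with no separate treatment of $p=p^*$. Applied to $u_\infty$ it shows
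that $u_\infty$ is maximal. Third, for a singular solution $u$ let $\ell$ be
the upper limit of $u/G(t,\cdot,0)$ in $\Gamma$ as $t\to0$. The classical
Harnack inequality gives $u=u_\ell$, whether $\ell$ is finite or not.

Several ingredients are borrowed. The regularity argument in
Lemma~\ref{regular} is that of \cite[proof of Theorem~2]{BF}.
Proposition~\ref{KO} follows the plan of \cite{SV}, which compares in balls
and then in shifted paraboloids; an explicit function replaces the boundary
blow-up solutions constructed there. The construction of $u_\infty$ goes back
to \cite{KP}, and the scaling proof of its self-similarity is as in
\cite{SV}. The touching argument is a form of Serrin's sweeping principle (see
\cite{Sa}). Harnack inequalities are a known tool for bounding strong
singularities from below \cite{MV99,AV}. For boundary singularities,
domination of signed solutions by the self-similar one appears in \cite{MV01},
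and explicit barriers for the profile are used in the recent paper \cite{AJ}.
Our contribution is the reduction to $\Gamma$ and the way these tools are
combined there.

\medskip
We use the notation $\Omega=\R^N\setminus\{0\}$, $Q=\Omega\times(0,\infty)$,
$L=r^{-2\lambda}\nabla\cdot r^{2\lambda}\nabla$ and $P=\partial_t-L$. On
radial functions $L=\partial_r^2+\frac{d-1}r\partial_r$. Since $d>2$ and
$\beta>-2$, both $r^{-2}$ and $r^\beta$ are locally $\mu$-integrable in
$\R^N$. Pointwise bounds are proved for $x\ne0$; they pass to the null set
$x=0$ for any version of $u$ that is continuous there.

On compact subsets of $\Omega\times\R$ we use the classical theory \cite{LSU},
including the fact that a locally bounded family of solutions to \eqref{eq} is
precompact in $C^{2,1}_{loc}$. We also use two standard facts about
distributions in an open set $D\subset\Omega\times\R$.
\begin{enumerate}
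\item[(K)] {\it Kato's inequality.} If $w,g\in L^1_{loc}(D)$ and $Pw=g$, then
$Pw^+\le g\mathbf 1_{\{w>0\}}$. Hence also $P|w|\le g\operatorname{sgn}w$.
\item[(M)] If $0\le w\in L^1_{loc}(D)$, $Pw\le0$ and $K\Subset D'\Subset D$,
then $\operatorname{ess\,sup}_Kw\le C\iint_{D'}w\,d\mu\,dt$, with $C$
independent of $w$.
\end{enumerate}
For the heat operator both follow by mollification (cf.\ \cite{BF}). They
carry over to $P$ because
$r^\lambda Pr^{-\lambda}=\partial_t-\Delta+\lambda(\lambda+N-2)r^{-2}$.

Let $\cS$ be the set of $u\in C^{2,1}(Q)\cap C(\Omega\times[0,\infty))$ such
that $u$ solves \eqref{eq} in $Q$, $u(\cdot,0)=0$ in $\Omega$, and $r^{-2}u$
is locally $d\mu\,dt$-integrable in $\R^N\times(0,\infty)$. This set is
invariant under $u\mapsto-u$ and under the scalings
\[
T_\rho u(x,t)=\rho^{2\sigma}u(\rho x,\rho^2t),\qquad\rho>0.
\]

\begin{lemma}\label{regular}
Every weak solution to \eqref{eq}, \eqref{null} belongs to $\cS$.
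\end{lemma}

\begin{proof}
By \eqref{null} and the uniform boundedness principle, $u(t)$ stays bounded in
$L^1_{loc}(\Omega)$ as $t\to0$. By (K), $P|u|+r^\beta|u|^p\le0$ in $Q$. So for
$0\le\theta\in C_c^\infty(\Omega)$ and almost all $0<\tau<T$,
\[
\int_\tau^T\!\!\int r^\beta|u|^p\theta\,d\mu\,dt\le
\int|u(\tau)|\theta\,d\mu+\int_\tau^T\!\!\int|u||L\theta|\,d\mu\,dt .
\]
Hence $|u|^p\in L^1_{loc}(\Omega\times[0,\infty))$. We may now let $t_0\to0$
in \eqref{weak}, and find that $u$, extended by zero to $t\le0$, solves
\eqref{eq} in $\mathcal D'(\Omega\times\R)$. By (K) and (M) it is locally
bounded there, so it lies in $C^{2,1}(\Omega\times\R)$ by interior regularity.
The integrability of $r^{-2}u$ follows from the elementary Hardy inequality of
Lemma~\ref{hardy}, applied to $u(t)\theta$ with $\theta\in C_c^\infty(\R^N)$.
\end{proof}

The converse is Lemma~\ref{converse}, so it is enough to study $\cS$.
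Section~2 contains the a priori estimates and proves (a) and (c). Section~3
records two linear facts. Source solutions are treated in Section~4 and the
very singular solution in Section~5. The Appendix contains the two routine
lemmas just mentioned.

\section{A priori estimates and nonexistence}

Fix
\[
b=16(\sigma+2),\qquad \Gamma=\{(x,t)\in Q:\ t/b\le r^2\le bt\}.
\]
Our linear barriers come from $Pr^{2-d}=0$ and from the identities
\begin{align}
Ps^{-m}&=ms^{-m-1}\Big(2d-a-4(m+1)\frac{r^2}s\Big),\qquad s=r^2+at>0,
\label{power}\\
P\big(t^{-m}e^{-\nu r^2/t}\big)&=t^{-m-1}e^{-\nu r^2/t}
\Big(2d\nu-m+\nu(1-4\nu)\frac{r^2}t\Big).\label{gauss}
\end{align}
Taking $a=1$ and $a=-b/2$ in \eqref{power}, we get for $0<m\le\sigma+1$
\begin{equation}\label{barriers}
P(r^2+t)^{-m}\ge0\ \text{ if }r^2\le t/b,\qquad
P(r^2-bt/2)^{-m}\ge0\ \text{ if }r^2\ge bt.
\end{equation}
We also fix cut-off functions $\eta_n\in C_c^\infty(\Omega)$ with
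$0\le\eta_n\le1$, $\eta_n=1$ for $2/n\le r\le n$, and
$r|\nabla\eta_n|+r^2|L\eta_n|\le C$.

\begin{lemma}\label{mass}
Let $w\in C^{2,1}(\Omega\times[t_0,t_1])$ satisfy $Pw\le0$ wherever $w>0$. If
$r^{-2}w^+$ is $d\mu\,dt$-integrable, then
$\int w^+(t_1)\,d\mu\le\int w^+(t_0)\,d\mu$.
\end{lemma}

\begin{proof}
By (K),
$\int w^+(t_1)\eta_n\,d\mu\le\int w^+(t_0)\,d\mu+\iint w^+L\eta_n\,d\mu\,dt$.
The last term tends to zero by dominated convergence, and Fatou's lemma
finishes the proof.
\end{proof}

The next proposition is assertion (a).

\begin{proposition}\label{KO}
Every $u\in\cS$ satisfies $|u|\le c(r^2+t)^{-\sigma}$ with
$c=c(N,\lambda,\beta,p)$.
\end{proposition}

\begin{proof}
It suffices to bound $u$ from above. Let $|x_0|=1$ and
$W=A(\frac14-|x-x_0|^2)^{-2/(p-1)}$. In the ball $|x-x_0|<\frac12$ we have
$LW\le CA^{1-p}W^p\le r^\beta W^p$ for large $A$. Since $u(\cdot,0)=0$ and $W$
blows up on the boundary, the maximum principle gives
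$u(x_0,t)\le W(x_0)=:C_0$ for all $t$. Applying this to $T_\rho u$ we obtain
\begin{equation}\label{crude}
u\le C_0r^{-2\sigma}\quad\text{in }Q.
\end{equation}
Now fix $\tau>0$, let $c=C_0(1+b)^\sigma$ and put
$w=u-c(r^2+t-\tau)^{-\sigma}$ for $t\ge\tau$. By \eqref{crude}, $w$ can be
positive only where $r^2<(t-\tau)/b$. So $w^+(\tau)=0$, and by
\eqref{barriers}, $Pw\le0$ wherever $w>0$. For bounded $t$ the support of
$w^+$ is bounded, and $w^+\le|u|$. Thus Lemma~\ref{mass} applies and gives
$w\le0$. Let $\tau\to0$.
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{funnel}
Let $u\in\cS$ and $0\le W\in C^{2,1}(Q)$, and suppose that
$PW+r^\beta W^p\ge0$ wherever $u>W$. If $u\le W$ on $\Gamma\cap\{t\le T\}$ for
some $T>0$, then $u\le W$ in $Q$.
\end{lemma}

\begin{proof}
Consider one of the two regions $\{r^2\le t/b\}$ and $\{r^2\ge bt\}$ in
$\Omega\times(0,T]$. Put $H=r^{2-d}+(r^2+t)^{-\sigma-1}$ in the first and
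$H=r^{2-d}+(r^2-bt/2)^{-\sigma-1}$ in the second. Then $PH\ge0$ by
\eqref{barriers}. For $\eps>0$ let $z=u-W-\eps(1+H)$. Where $z\ge0$,
Proposition~\ref{KO} gives
\[
\eps\big(1+r^{2-d}+(r^2+t)^{-\sigma-1}\big)\le u\le c(r^2+t)^{-\sigma}.
\]
This bounds $r^2+t$ above and below, and hence bounds $r$ below. It then
bounds $t$ below, since $u\ge\eps$ and $u(\cdot,0)=0$. So $\{z\ge0\}$ is a
compact subset of $Q$, and it does not meet $\Gamma$. If it is not empty, $z$
has a maximum point in it, at which $Pz\ge0$. But $u>W$ at that point, so
$Pz\le r^\beta(W^p-u^p)<0$. Hence $z<0$, and $\eps\to0$ gives $u\le W$ for
$t\le T$. The same argument with $H=r^{2-d}$ in $\Omega\times[T,T']$, for any
$T'>T$, covers later times.
\end{proof}

\begin{corollary}\label{decay}
Every $u\in\cS$ satisfies $|u|\le Ct^{-\sigma}e^{-r^2/8t}$ with
$C=C(N,\lambda,\beta,p)$. For $u,\hat u\in\cS$, the integral
$\int(\hat u-u)^+(t)\,d\mu$ is nonincreasing in $t>0$.
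\end{corollary}

\begin{proof}
Let $W=ce^{b/8}t^{-\sigma}e^{-r^2/8t}$. For $r^2\le bt$ we have $|u|\le W$ by
Proposition~\ref{KO}. For $r^2\ge bt$ we have $PW\ge0$ by \eqref{gauss}. So
Lemma~\ref{funnel} applies to $\pm u$. The second assertion now follows from
Lemma~\ref{mass}.
\end{proof}

\begin{proposition}\label{dominate}
Let $0<\Phi\in C^{2,1}(Q)$ satisfy $P\Phi+r^\beta\Phi^p\ge0$ and
$T_\rho\Phi=\Phi$ for all $\rho>0$. Then $|u|\le\Phi$ for every $u\in\cS$.
\end{proposition}

\begin{proof}
Let $k=\max\{1,\sup_\Gamma u/\Phi\}$. This is finite by Proposition~\ref{KO},
since $t^\sigma\Phi$ has a positive lower bound on $\Gamma$. We have
\begin{equation}\label{strict}
P(k\Phi)+r^\beta(k\Phi)^p\ge(k^p-k)r^\beta\Phi^p\ge0,
\end{equation}
so $u\le k\Phi$ in $Q$ by Lemma~\ref{funnel}.

Suppose that $k>1$, and choose $(x_n,t_n)\in\Gamma$ along which
$u/\Phi\to k$. After passing to a subsequence, $x_n/\sqrt{t_n}\to y\in\Omega$,
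and by Proposition~\ref{KO} the functions $T_{\sqrt{t_n}}u$ converge in
$C^{2,1}_{loc}(Q)$ to a solution $U$. Then $U\le k\Phi$, with equality at
$(y,1)$. At that point $P(k\Phi-U)\le0$, because $k\Phi-U$ has a minimum
there. But \eqref{strict} gives $P(k\Phi-U)\ge(k^p-k)r^\beta\Phi^p>0$ at the
same point. Hence $k=1$. The same applies to $-u$.
\end{proof}

\begin{proof}[Proof of assertion (c)]
If $p\ge p^*$, then $\sigma\le d/2$. By \eqref{gauss}, the function
$\Phi=\eps t^{-\sigma}e^{-r^2/4t}$ satisfies
$P\Phi=(d/2-\sigma)\Phi/t\ge0$. So Proposition~\ref{dominate} gives
$|u|\le\Phi$ for every $\eps>0$.
\end{proof}

\section{Linear equation for the weighted Laplacian}

Let
\[
E(x,t)=c_0t^{-d/2}e^{-r^2/4t},
\]
with $c_0$ chosen so that $\int E(t)\,d\mu=1$. By \eqref{gauss}, $PE=0$, and
clearly $E(t)\mu\to\delta_0$. The heat kernel $G(t,x,y)$ in (e) is the kernel,
with respect to $\mu$, of the Markov semigroup of the form
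$\int|\nabla f|^2d\mu$ on $H^1(\R^N,\mu)$. Its value at $y=0$ is defined by
continuity (see \cite{GS}). The next lemma serves only to express (e) in terms
of $E$.

\begin{lemma}\label{kernel}
$G(t,x,0)=E(x,t)$.
\end{lemma}

\begin{proof}
The map $t\mapsto E(t)\in H^1(\R^N,\mu)$ is of class $C^1$, and
$\int\nabla E\cdot\nabla\phi\,d\mu=-\int E_t\phi\,d\mu$ for
$\phi\in C_c^\infty(\Omega)$. Such $\phi$ are dense in $H^1(\R^N,\mu)$, as one
sees by truncating, multiplying by $\eta_n$ and mollifying. So $E$ is a
trajectory of the semigroup, that is,
$E(x,t+\tau)=\int G(t,x,y)E(y,\tau)\,d\mu(y)$. Let $\tau\to0$, using that
$G(t,x,\cdot)$ is $\mu$-integrable and continuous at $0$.
\end{proof}

For a function $z$ on $Q$ we write
\[
z^*(y,t)=\frac{z(y\sqrt t,t)}{E(y\sqrt t,t)},\qquad\text{so that}\qquad
\int z(t)\,d\mu=\int z^*(y,t)E(y,1)\,d\mu(y).
\]
In these variables $\Gamma$ corresponds to the annulus
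$\cA=\{1/b\le|y|^2\le b\}$. For $u\in\cS$ we define
\[
\ell(u)=\limsup_{t\to0}\,\max_{y\in\cA}u^*(y,t).
\]

We need the classical Harnack inequality \cite{Mo,AS} in the following form.
Let $K$ be a compact subset of a domain $\Omega'\Subset\Omega$. If $z\ge0$
solves $Pz+qz=0$ in $\Omega'\times(0,3)$ and $|q|\le M$, then
$\max_Kz(\cdot,1)\le C\min_Kz(\cdot,2)$ with $C=C(N,\lambda,K,\Omega',M)$.

\begin{lemma}\label{harnack}
Let $u,\hat u\in\cS$ and $z=\hat u-u\ge0$. For every compact
$K\subset\Omega$ there is a constant $C_K$ such that
$\max_Kz^*(\cdot,t)\le C_K\min_Kz^*(\cdot,2t)$ for all $t>0$.
\end{lemma}

\begin{proof}
We have $Pz+qz=0$, where
$0\le q\le pr^\beta\max\{|u|,|\hat u|\}^{p-1}\le Cr^{-2}$ by
Proposition~\ref{KO}. This bound on $q$ is invariant under parabolic scaling.
Since $\Omega$ is connected, we may apply the Harnack inequality to
$(y,s)\mapsto z(y\sqrt t,st)$ on $K\cup\sqrt2K$, with a constant independent
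of $t$.
\end{proof}

\section{Source solutions}

From now on $p<p^*$, so that $\gamma:=(p-1)(\sigma-d/2)>0$.

\begin{proposition}\label{source}
For each $\vark\in[0,\infty)$ the set $\{u\in\cS:\ u\le\vark E\}$ has a
largest element $u_\vark$. It is nonnegative and satisfies
\begin{equation}\label{rate}
\|u_\vark(t)-\vark E(t)\|_{L^1(\mu)}\le C\vark^pt^\gamma .
\end{equation}
In particular $u_\vark(t)\mu\to\vark\delta_0$.
\end{proposition}

\begin{proof}
For $n\ge2$ let $\Omega_n=\{1/n<r<n\}$. In $\Omega_n\times(1/n,\infty)$ the
functions $0$ and $\vark E$ are a sub-solution and a super-solution to
\eqref{eq}. So there is a classical solution $U_n$ with $0\le U_n\le\vark E$
which equals $\vark E$ on the parabolic boundary \cite{Sa}. By comparison,
$U_{n+1}\le U_n$, and $u\le U_n$ for every $u\in\cS$ with $u\le\vark E$. The
limit $u_\vark=\lim U_n$ is a solution in $Q$. It lies in $\cS$ because
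$0\le u_\vark\le\vark E$, and it is therefore the required largest element.

The function $z=\vark E-U_n\ge0$ vanishes on the parabolic boundary, so its
outer normal derivative is nonpositive. Also $Pz=r^\beta U_n^p$. Hence
\[
\frac{d}{dt}\int_{\Omega_n}z\,d\mu\le\int r^\beta(\vark E)^p\,d\mu
=C\vark^pt^{\gamma-1}.
\]
Integrating from $1/n$ to $t$ and letting $n\to\infty$, we obtain
\eqref{rate}.
\end{proof}

\begin{proposition}\label{finite}
Let $u\in\cS$ and $u\ge-CE$ for some constant $C$. If $\ell=\ell(u)$ lies in
$[0,\infty)$, then $u=u_\ell$.
\end{proposition}

\begin{proof}
If $k>\ell$, then $u\le kE$ on $\Gamma$ for small $t$, hence in $Q$ by
Lemma~\ref{funnel}. Thus $u\le\ell E$, and so $u\le u_\ell$. The difference
$z=u_\ell-u$ satisfies
\[
0\le z^*\le\ell-u^*\le\ell+C.
\]
Choose $y_n\in\cA$ and $t_n\to0$ with $u^*(y_n,2t_n)\to\ell$. Then
$z^*(y_n,2t_n)\to0$. By Lemma~\ref{harnack} with $K=\cA\cup\{y\}$, we get
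$z^*(y,t_n)\to0$ for every $y\in\Omega$. So $\int z(t_n)\,d\mu\to0$ by
dominated convergence, and $z=0$ by Corollary~\ref{decay}.
\end{proof}

The next corollary is needed only for solutions that may change sign.

\begin{corollary}\label{signed}
If $u\in\cS$ and $u(t)\mu\to\vark\delta_0$ with $0<\vark<\infty$, then
$u=u_\vark$.
\end{corollary}

\begin{proof}
By the uniform boundedness principle, $\int_{r<1}|u(t)|\,d\mu$ stays bounded
as $t\to0$. Apply (M) to $(y,s)\mapsto t^{d/2}|u(y\sqrt t,st)|$ near
$\cA\times\{1\}$. This gives $|u|\le CE$ on $\Gamma$ for small $t$, hence in
$Q$ by Lemma~\ref{funnel}. If $\ell(u)<0$, the same lemma with $W=0$ would
give $u\le0$, which is impossible. So $u=u_{\ell(u)}$ by
Proposition~\ref{finite}, and the initial data force $\ell(u)=\vark$.
\end{proof}

\section{Very singular solutions}

By its maximality, $u_\vark$ is nondecreasing in $\vark$. We put
$u_\infty=\lim_{\vark\to\infty}u_\vark$.

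\begin{proposition}\label{vss}
The function $u_\infty$ belongs to $\cS$ and has the form
$u_\infty(x,t)=t^{-\sigma}v(x/\sqrt t)$, where $0<v(y)\le Ce^{-|y|^2/8}$.
Moreover, $u_\infty(t)\mu\to\infty\cdot\delta_0$.
\end{proposition}

\begin{proof}
The bound of Corollary~\ref{decay} is independent of $\vark$. So $u_\infty$ is
a solution in $Q$ obeying the same bound, and hence $u_\infty\in\cS$. The map
$T_\rho$ is an order preserving bijection of $\cS$, and
$T_\rho E=\rho^{2\sigma-d}E$. Therefore
$T_\rho u_\vark=u_{\vark\rho^{2\sigma-d}}$, and in the limit
$T_\rho u_\infty=u_\infty$. This gives the stated form with
$v=u_\infty(\cdot,1)$. By \eqref{rate}, $v\not\equiv0$, so $v>0$ by
Lemma~\ref{harnack} for the pair $0\le u_\infty$. Finally, as $t\to0$,
\[
\int_{r<\rho}u_\infty(t)\,d\mu
=t^{d/2-\sigma}\int_{r<\rho/\sqrt t}v\,d\mu\to\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{infinite}
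Every $u\in\cS$ satisfies $|u|\le u_\infty$. If $u\ge0$ and $\ell(u)=\infty$,
then $u=u_\infty$.
\end{proposition}

\begin{proof}
The first assertion is Proposition~\ref{dominate} with $\Phi=u_\infty$. For
the second, choose $y_n\in\cA$ and $t_n\to0$ with $u^*(y_n,t_n)\to\infty$. By
Lemma~\ref{harnack} for the pair $0\le u$, we get $u^*(y,2t_n)\to\infty$ for
every $y\in\Omega$. So for each finite $\vark$, by dominated convergence,
\[
\int(u_\vark-u)^+(2t_n)\,d\mu\le
\int\big(\vark-u^*(y,2t_n)\big)^+E(y,1)\,d\mu(y)\to0.
\]
Corollary~\ref{decay} gives $u\ge u_\vark$. Hence $u\ge u_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{regular} and~\ref{converse}, $\cS$ is the set of weak solutions
to \eqref{eq}, \eqref{null}. Assertions (a) and (c) were proved in Section~2,
and (c) implies (b) for $p\ge p^*$. Let $p<p^*$. By Propositions~\ref{finite}
and~\ref{infinite}, every singular solution is one of the $u_\vark$,
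$0\le\vark\le\infty$. By Propositions~\ref{source} and~\ref{vss}, each
$u_\vark$ is a singular solution with initial datum $\vark\delta_0$. Together
with Corollary~\ref{signed} this proves (b) and (d). Assertion (e) follows
from \eqref{rate} and Lemma~\ref{kernel}, and (f) is contained in
Proposition~\ref{vss}.
\end{proof}

\appendix
\section{Appendix: Hardy-type inequality and weak solutions}

\begin{lemma}\label{hardy}
If $g\in C^1(\Omega)$ vanishes for $r\ge R$, then
$\int r^{-2}|g|\,d\mu\le C_R\|\nabla g\|_{L^2(\mu)}$.
\end{lemma}

\begin{proof}
On each ray $|g(r)|\le\int_r^R|\partial_rg|$. Multiplying by $r^{d-3}$ and
integrating, we get
$(d-2)\int r^{-2}|g|\,d\mu\le\int_{r<R}r^{-1}|\nabla g|\,d\mu$. Now apply the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{converse}
Every $u\in\cS$ is a weak solution to \eqref{eq}, \eqref{null}.
\end{lemma}

\begin{proof}
Condition \eqref{null} is clear. Let $0<t_0<t_1$. By Corollary~\ref{decay},
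$r^\beta|u|^{p+1}$ and $(1+r^{-2})u^2$ are $d\mu\,dt$-integrable for
$t_0<t<t_1$. Testing the inequality $P(u^2)\le-2|\nabla u|^2$ with $\eta_n$,
we get
\[
2\int_{t_0}^{t_1}\!\!\int|\nabla u|^2\eta_n\,d\mu\,dt\le\int u(t_0)^2\,d\mu
+C\int_{t_0}^{t_1}\!\!\int r^{-2}u^2\,d\mu\,dt .
\]
So $u\eta_n$ converges in $L^2((t_0,t_1);H^1(\R^N,\mu))$, and $u$ belongs to
this space. Identity \eqref{weak} holds with $\zeta\eta_n$ in place of
$\zeta$, since $u$ is a classical solution in $Q$. The term containing
$\nabla\eta_n$ is dominated by the integrable function
$Cr^{-1}|\zeta||\nabla u|$, so it disappears as $n\to\infty$. The other terms
converge by dominated convergence.
\end{proof}

\end{document}
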